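\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\ot}{\leftarrow}

\title[A short proof of the additivity of traces]{A short proof of the additivity of traces in monoidal derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth, Ponto and Shulman, following May, showed that traces in a closed symmetric monoidal stable derivator are additive along cofiber sequences.

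We give a short proof of their theorem in its full generality, using only the definitions and elementary facts about derivators. An endomorphism of a cofiber sequence determines a map into the pushout of $\lS\ot 0\to\lS$, and its three traces are the two coordinates of this map and their sum. No coends, profunctors, bicategorical traces or sign computations are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The trace of a block triangular matrix is the sum of the traces of its diagonal blocks. Euler characteristics and Lefschetz numbers obey the same rule, with a subcomplex in the role of the invariant subspace. All of these are traces in symmetric monoidal categories, and the common statement is that an endomorphism $\phi$ of a cofiber sequence $x\to y\to z$ of dualizable objects satisfies
\[ \tr(\phi_x)+\tr(\phi_z)=\tr(\phi_y). \]

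This can fail if $\phi$ is only a map of distinguished triangles \cite{Fer05}. May \cite{May01} proved it for a suitable choice of $\phi_z$ in the homotopy category of a stable monoidal model category. Groth, Ponto and Shulman \cite[Theorem~12.1]{GPS14a} proved it in every closed symmetric monoidal stable derivator, for every coherent twisted endomorphism $\phi\colon p\otimes X\to X\otimes q$ of a cofiber square $X$. In this paper we give a short proof of the latter theorem, with no additional hypotheses.

The idea is visible for finite-dimensional vector spaces $x\subseteq y$ over a field $\lS$, with quotient $z$. Write $D$ for the linear dual. The endomorphisms of $y$ that preserve $x$ form the sum of the subspaces $Dy\otimes x$ and $Dz\otimes y$ of $Dy\otimes y$, and these subspaces meet in $Dz\otimes x$. Thus $\phi$ is an element of the pushout of the top row of
\[
\xymatrix@R=1.3pc{
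Dy\otimes x\ar[d] & Dz\otimes x\ar[l]\ar[r]\ar[d] & Dz\otimes y\ar[d]\\
\lS & 0\ar[l]\ar[r] & \lS,
}
\]
where the vertical maps are evaluations. Its image in the pushout of the bottom row is a pair of scalars $(s,t)$, and $\tr(\phi_x)=s$, $\tr(\phi_z)=t$ and $\tr(\phi_y)=s+t$. This argument chooses no splitting, and we will see that it works in a derivator.

\subsection{Why another proof?}

The known proofs go through a good deal of intermediate theory. The argument of \cite{May01,GPS14a} compares a pushout product with its rotations, its dual and its image under the symmetry. To carry it out, \cite{GPS14a} verifies May's axioms (TC1)--(TC5), and for this it develops coends, the bicategory of profunctors, the cycling of two-variable adjunctions, and duality for profunctors.

Two later approaches in derivators give formulas for much more general colimits. Ponto and Shulman \cite{PS16} deduce additivity from their linearity theorem. The deduction is quick, but it rests on the bicategory of profunctors, its shadow and base change objects, and an identification of the components of a bicategorical trace. Gallauer \cite{Gal14} constructs an external hom, which he attributes to Ayoub, and an external trace, and proves the functoriality of the latter.

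For stable $\infty$-categories, Ramzi \cite{Ram21} and Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY22} deduce the result from the additivity of topological Hochschild homology or of categorified traces \cite{HSS17}. Another route, going back to Illusie \cite[Ch.~V]{Ill71} for perfect complexes, uses a tensor product of filtered objects for which the associated graded functor is symmetric monoidal. These arguments use structure that an abstract derivator either does not come with or must first be equipped with.

Our proof replaces all of this with four short lemmas about diagrams on finite posets. It borrows two ideas. The pushout of the top row above, its three maps to $Dx\otimes x$, $Dy\otimes y$ and $Dz\otimes z$, and the plan of lifting the coevaluations to it are May's. Passing through a trace that involves $\lS\oplus\lS$ is in the spirit of \cite{PS16}, which is the closest earlier work. In the language of that paper, our pair $(s,t)$ plays the part of a bicategorical (Hattori--Stallings) trace for the arrow category, and Lemma~\ref{lem:kappa} that of the unit law for profunctors. We use no result of either paper.

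The saving comes from two choices. First, we \emph{define} the dual of a cofiber square by applying a right adjoint to one fixed diagram $I$, so that the coherent evaluation is just a counit. Second, the three maps out of the pushout are natural, so the relation between them only has to be checked on $I$, where it is obvious.

\subsection{An outline of the argument}

In \S\ref{sec:review} we list the definitions and standard facts that we use; from \cite{GPS14a} the proof of the theorem takes only definitions. In \S\ref{sec:grids} we introduce grids, which are cofiber squares of cofiber squares, and the particular grid $I$. In \S\ref{sec:pushout} we define the pushout of a grid and compute it in two cases. We construct the dual of a cofiber square in \S\ref{sec:duality}, and prove the theorem in \S\ref{sec:additivity}.

\section{Review of monoidal derivators}\label{sec:review}

A \textbf{derivator} is a 2-functor $\D\colon\mathcal{C}at^{\mathrm{op}}\to\mathcal{C}AT$ satisfying the usual axioms (Der1)--(Der4), with the conventions of \cite{Gro13,GPS14b}. It need not be strong. We write $\one$ for the terminal category, $\two$ for the poset $\{0<1\}$, and $X_a\in\D(\one)$ for the value of $X\in\D(A)$ at $a\in A$. A derivator is \textbf{stable} if it has a zero object and its cartesian and cocartesian squares coincide. Spans are always coherent, and their \textbf{pushouts} are their colimits in the derivator. We use the following facts freely.

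\begin{enumerate}
\item Isomorphisms are detected pointwise. Each shift $\D^B=\D(B\times-)$ is a derivator in which Kan extensions, and hence cartesian and cocartesian squares, are determined pointwise \cite[Theorem~1.25 and \S2]{Gro13}. In particular, $\D^B$ is stable if $\D$ is.
\item Kan extensions along fully faithful functors are fully faithful. In a pointed derivator, right Kan extension along a sieve and left Kan extension along a cosieve are \textbf{extensions by zero}: their essential images consist of the diagrams that vanish on the complement \cite[Propositions~1.20 and~1.23]{Gro13}.
\item Consider a span $u\ot m\to v$. If $m\to v$ is invertible, then so is the coprojection from $u$ to the pushout \cite[Proposition~3.12]{Gro13}. If $m$ is initial, then the coprojections make the pushout a coproduct of $u$ and $v$ \cite[\S4]{GPS14b}.
\item In a stable derivator, finite products and coproducts coincide \cite[Lemma~5.19]{GPS14b}. This defines the sum of two parallel morphisms.
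\end{enumerate}

In a \textbf{symmetric monoidal derivator} \cite[\S3]{GPS14a}, the 2-functor $\D$ takes values in symmetric monoidal categories and strong symmetric monoidal functors. For $X\in\D(A)$ and $Y\in\D(B)$, the symbol $X\otimes Y\in\D(A\times B)$ always denotes the external product, obtained by restricting both factors to $A\times B$ and tensoring there. It commutes with restriction, and it is associative, symmetric, and unital with unit $\lS\in\D(\one)$. By definition, it preserves left Kan extensions in each variable. We suppress associativity and unit isomorphisms and permutations of indexing categories.

Such a derivator is \textbf{closed} \cite[\S8]{GPS14a} if for each $X\in\D(B)$ the functors $-\otimes X\colon\D(A)\to\D(A\times B)$ have right adjoints that commute with restriction in $A$. In other words, the morphism of derivators $-\otimes X\colon\D\to\D^B$ has a right adjoint. For $x\in\D(\one)$ this is the internal hom $x\rhd-$.

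Let $Dx=x\rhd\lS$, with evaluation $e\colon Dx\otimes x\to\lS$, and for $u\in\D(\one)$ put
\[ e_u\colon Dx\otimes u\otimes x\cong Dx\otimes x\otimes u\xto{e\otimes1}u. \]
The object $x$ is \textbf{dualizable} if the adjunct $Dx\otimes u\to x\rhd u$ of $e_u$ is invertible for all $u$. In that case every $f\colon p\otimes x\to u$ has a \textbf{name}: the unique map $\hat f\colon p\to Dx\otimes u$ with $f=e_u\circ(\hat f\otimes1)$. The \textbf{trace} of $f\colon p\otimes x\to x\otimes q$ is
\begin{equation}\label{eq:trace}
\tr(f)\colon\; p\xto{\hat f}Dx\otimes x\otimes q\xto{e\otimes1}q.
\end{equation}
This is the definition of \cite[\S12]{GPS14a}. Indeed, if $\eta$ is the coevaluation, then a triangle identity shows that $\hat f$ is the composite
\[ p\xto{1\otimes\eta}p\otimes x\otimes Dx\cong Dx\otimes p\otimes x\xto{1\otimes f}Dx\otimes x\otimes q. \]

From now on, $\D$ is a closed symmetric monoidal stable derivator.

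\section{Cofiber squares and grids}\label{sec:grids}

We label the poset $\Box$ as
\[ \xymatrix@-1pc{0\ar[r]\ar[d]&1\ar[d]\\ \star\ar[r]&2.} \]
A \textbf{cofiber square} is a bicartesian square $X$ with $X_\star=0$. Such a square is recovered from its restriction to either $\{0<1\}$ or $\{1<2\}$, by an extension by zero followed by a Kan extension. Hence each of these two restrictions is an equivalence from the category of cofiber squares to $\D(\two)$. Cofiber squares are preserved by tensoring with an object of $\D(\one)$. They are also closed under pushouts in $\D^\Box$, since left Kan extensions commute with one another.

\begin{lem}\label{lem:squares}
Let $X$ and $Z$ be cofiber squares.
\begin{enumerate}
\item[(i)] If $i\in\{0,1,2\}$ and $Z_{i+1}=0$, with indices read modulo $3$, then evaluation at $i$ is a bijection $\D(\Box)(X,Z)\to\D(\one)(X_i,Z_i)$.
\item[(ii)] A morphism $X\to Z$ that is invertible at two of $0,1,2$ is invertible.
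\end{enumerate}
\end{lem}

\begin{proof}
(i) If $i<2$, restrict to $\{i<i+1\}$, where $Z$ has the form $Z_i\to0$. If $i=2$, restrict to $\{1<2\}$, where $Z$ is an isomorphism. In each case the restriction of $Z$ is right Kan extended from the vertex $i$, so the claim follows by adjunction.

(ii) The two equivalences above settle the pairs $\{0,1\}$ and $\{1,2\}$. For $\{0,2\}$, recall that $X$ extends functorially to a cofiber sequence, whose second cofiber square has the form $X_1\to X_2\to\Sigma X_0$ \cite[\S5]{GPS14b}. Apply the case $\{1,2\}$ to the induced morphism of second squares.
\end{proof}

\begin{defn}
A \textbf{grid} in a stable derivator is a diagram $H$ of shape $\Box\times\Box$ whose rows $H_{a,-}$ and columns $H_{-,b}$ are all cofiber squares.
\end{defn}

For example, the external product of two cofiber squares is a grid.

We need one other grid. Take the constant diagram $\lS$ on $(\two\times\two)\setminus\{00\}$ and extend it by zero to $\two\times\two$. Then extend the rows to cofiber squares, and after that the columns. The result is a grid $I$, because row $\star$ is zero and row $2$ is a pushout of the other rows. Omitting row and column $\star$, it looks like
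\[
\xymatrix@-.8pc{
0\ar[r]\ar[d]&\lS\ar@{=}[r]\ar@{=}[d]&\lS\ar[d]\\
\lS\ar@{=}[r]\ar@{=}[d]&\lS\ar[r]\ar[d]&0\ar[d]\\
\lS\ar[r]&0\ar[r]&\Sigma\lS.
}
\]
Here $I_{02}$ and $I_{20}$ are identified with $\lS$ by the invertible maps $I_{01}\to I_{02}$ and $I_{10}\to I_{20}$. Note that row $2-i$ has the value $\lS$ at $i$ and vanishes at $i+1$ modulo $3$. The counit of the extension by zero is a map
\[ \iota\colon I|_{\two\times\two}\to\lS \]
to the constant diagram, which is the identity away from $00$. (A diagram of the same kind serves as the weight for cofiber sequences in \cite[\S4]{GR19}.)

\section{The pushout of a grid}\label{sec:pushout}

Consider the following four spans in the poset $\Box\times\Box$:
\begin{align*}
\sigma&=(10\ot00\to01), & \sigma_0&=(20\ot{\star}0\to{\star}1),\\
\sigma_1&=(11\ot11\to11), & \sigma_2&=(1{\star}\ot0{\star}\to02).
\end{align*}
We have $\sigma\le\sigma_i$ termwise for each $i$. If $H$ is a grid, then the span $\sigma_1^*H$ is constant, while $\sigma_0^*H$ and $\sigma_2^*H$ each have a leg between zero objects. So in all three cases a coprojection identifies $H_{2-i,i}$ with the pushout of $\sigma_i^*H$.

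\begin{defn}
The \textbf{pushout} $VH$ of a grid $H$ is the pushout of $\sigma^*H$. We write $\lambda\colon H_{10}\to VH$ and $\rho\colon H_{01}\to VH$ for its coprojections, and
\[ j_i\colon VH\to H_{2-i,i}\qquad(i=0,1,2) \]
for the map induced by $\sigma\le\sigma_i$.
\end{defn}

By construction,
\begin{equation}\label{eq:legs}
j_0\rho=0,\qquad j_2\lambda=0,\qquad\text{and $j_0\lambda$, $j_1\lambda$, $j_1\rho$, $j_2\rho$ are structure maps of $H$.}
\end{equation}
These definitions make sense in any stable derivator and use only restrictions, colimits and coprojections. Hence they are natural in $H$ and are preserved by cocontinuous morphisms of derivators.

The following computation is the source of the additivity formula.

\begin{lem}\label{lem:sum}
For $q\in\D(\one)$, the maps $j_i\colon V(I\otimes q)\to q$ satisfy $j_0+j_2=j_1$.
\end{lem}

\begin{proof}
The span in question is $q\ot0\to q$, so $\lambda$ and $\rho$ identify its pushout with $q\oplus q$. By \eqref{eq:legs} we have $j_0=[1,0]$, $j_1=[1,1]$ and $j_2=[0,1]$.
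\end{proof}

The second computation recovers any cofiber square $Y$ as the pushout of a grid. Let $KY$ be the diagram $I\otimes Y$, with entries $I_{ac}\otimes Y_b$, regarded as a grid in $\D^\Box$. The grid variables are $a$ and $b$, and the variable of the shift is $c$. Then $VKY$ is an object of $\D(\Box)$, and the component at $c=i$ of $j_i\colon VKY\to I_{2-i,-}\otimes Y_i$ is a map $(j_i)_i\colon(VKY)_i\to Y_i$.

\begin{lem}\label{lem:kappa}
There is an isomorphism $\kappa\colon VKY\to Y$ in $\D(\Box)$ with $\kappa_i=(j_i)_i$ for $i=0,1,2$.
\end{lem}

\begin{proof}
The square $VKY$ is the pushout of the span of cofiber squares
\[ I_{1,-}\otimes Y_0\ot I_{0,-}\otimes Y_0\to I_{0,-}\otimes Y_1, \]
whose values at $c=0,1,2$ are respectively
\begin{equation}\label{eq:spans}
(Y_0\ot0\to0),\qquad(Y_0=Y_0\to Y_1),\qquad(0\ot Y_0\to Y_1).
\end{equation}
So $VKY$ is a cofiber square, and it suffices to define $\kappa$ over $c\in\two$. As $ab$ ranges over $\sigma$ and $c$ over $\two$, the inequalities $b\ge\min(b,c)\le c$ and the map $\iota$ give morphisms of coherent diagrams
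\[ I_{ac}\otimes Y_b\longleftarrow I_{ac}\otimes Y_{\min(b,c)}\longrightarrow\lS\otimes Y_c=Y_c. \]
The first is invertible, since $\min(b,c)=b$ unless $(a,b,c)=(0,1,0)$, and there $I_{ac}=0$. The last diagram is constant in $ab$. We therefore have a cocone on the span, and hence a morphism $\kappa\colon VKY\to Y$, natural in $Y$.

By construction and \eqref{eq:legs},
\[ \kappa_0\lambda_0=1=(j_0)_0\lambda_0\qquad\text{and}\qquad\kappa_1\rho_1=1=(j_1)_1\rho_1. \]
By \eqref{eq:spans}, $\lambda_0$ and $\rho_1$ are invertible. This proves the formula for $i=0,1$, and shows that $\kappa$ is invertible.

Next, $\kappa\rho\colon I_{0,-}\otimes Y_1\to Y$ is a morphism of squares that is the identity at $1$. Hence $\kappa_2\rho_2$ is the structure map $Y_1\to Y_2$, which is also $(j_2)_2\rho_2$ by \eqref{eq:legs}. If $Y_0=0$, then $\rho_2$ is invertible by \eqref{eq:spans}, so $\kappa_2=(j_2)_2$. The general case follows by naturality: Lemma~\ref{lem:squares}(i) gives a morphism $Y\to I_{0,-}\otimes Y_2$ that is the identity at $2$, and its target vanishes at $0$.
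\end{proof}

\section{Duality for cofiber squares}\label{sec:duality}

Fix a cofiber square $X$, and let $R\colon\D^\Box\to\D$ be the right adjoint of $-\otimes X$. As a right adjoint, $R$ preserves zero objects and cartesian squares. By stability, it therefore preserves pushouts and cofiber squares.

Regard $I=(I_{ac})$ as a cofiber square in $\D^\Box$, again with $c$ as the variable of the shift. The \textbf{dual} of $X$ is the cofiber square $X^\vee=RI$. The counit of the adjunction is a morphism of grids
\[ \epsilon\colon X^\vee\otimes X\to I. \]
For any diagram $Y$, put
\[ \epsilon_Y\colon X^\vee\otimes Y\otimes X\cong X^\vee\otimes X\otimes Y\xto{\epsilon\otimes1}I\otimes Y, \]
and let $\mu_Y\colon X^\vee\otimes Y\to R(I\otimes Y)$ be its adjunct.

\begin{lem}\label{lem:dual}
For $i=0,1,2$, the map $\epsilon_{2-i,i}\colon X^\vee_{2-i}\otimes X_i\to\lS$ exhibits $X^\vee_{2-i}$ as $DX_i$, with its evaluation. If two of $X_0,X_1,X_2$ are dualizable, then all three are, and $\mu_Y$ is invertible for every $Y$.
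\end{lem}

\begin{proof}
For $w,u\in\D(\one)$, the adjunction and Lemma~\ref{lem:squares}(i) give natural bijections
\[ \D(\one)\big(w,R(I_{2-i,-}\otimes u)\big)\cong\D(\Box)(w\otimes X,I_{2-i,-}\otimes u)\cong\D(\one)(w\otimes X_i,u). \]
Since $R$ commutes with restriction, this identifies $R(I\otimes u)_{2-i}$ with $X_i\rhd u$, the evaluation being the component of the counit at $(2-i,i)$. The case $u=\lS$ is the first claim.

Under these identifications, $(\mu_u)_{2-i}\colon DX_i\otimes u\to X_i\rhd u$ is the adjunct of $(\epsilon_u)_{2-i,i}=e_u$. If two of the $X_i$ are dualizable, then $\mu_u$ is a morphism of cofiber squares that is invertible at two of $0,1,2$, so it is invertible by Lemma~\ref{lem:squares}(ii). As $u$ is arbitrary, the third object is dualizable. Finally, $\mu_Y$ is invertible because its restriction to each index $b$ of $Y$ is $\mu_{Y_b}$.
\end{proof}

\section{The additivity of traces}\label{sec:additivity}

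We can now prove the theorem of Groth, Ponto and Shulman.

\begin{thm}\label{thm:additivity}
Let $\D$ be a closed symmetric monoidal stable derivator, and let $X\in\D(\Box)$ be a bicartesian square of the form
\[ \xymatrix@-.8pc{x\ar[r]\ar[d]&y\ar[d]\\0\ar[r]&z} \]
in which two of $x,y,z$ are dualizable. Then so is the third, and for all $p,q\in\D(\one)$ and every $\phi\colon p\otimes X\to X\otimes q$ in $\D(\Box)$ we have
\[ \tr(\phi_x)+\tr(\phi_z)=\tr(\phi_y)\colon\; p\to q. \]
\end{thm}

\begin{proof}
The first claim is part of Lemma~\ref{lem:dual}. Let $Y=X\otimes q$, and let $H$ be the grid $X^\vee\otimes Y$, so that $H_{2-i,i}=DX_i\otimes Y_i$. Then $\epsilon_Y\colon H\otimes X\to KY$ is a morphism of grids in $\D^\Box$. Since $-\otimes X$ is cocontinuous, we can form
\[ \theta\colon VH\otimes X\cong V(H\otimes X)\xto{V\epsilon_Y}VKY\xto{\kappa}Y. \]
Its adjunct is the composite
\[ VH\xto{V\mu_Y}VRKY\longrightarrow RVKY\xto{R\kappa}RY, \]
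with the canonical comparison in the middle. The first map is invertible by Lemma~\ref{lem:dual}, the second because $R$ preserves pushouts, and the third by Lemma~\ref{lem:kappa}. Hence $\phi=\theta\circ(\psi\otimes1)$ for a unique $\psi\colon p\to VH$.

Now evaluate at $i\in\{0,1,2\}$. We have $\kappa_i=(j_i)_i$, and $j_i$ is natural with respect to $\epsilon_Y$ and preserved by $-\otimes X$. So $\theta_i$ is the composite
\[ VH\otimes X_i\xto{j_i\otimes1}DX_i\otimes Y_i\otimes X_i\xto{e_{Y_i}}Y_i. \]
Thus $\phi_i=e_{Y_i}\circ(j_i\psi\otimes1)$, which says that $j_i\psi$ is the name of $\phi_i$.

Finally, $\epsilon\otimes1\colon H\to I\otimes q$ is a morphism of grids in $\D$, so the square in the following diagram commutes:
\[
\xymatrix@C=3.5pc{
p\ar[r]^-{\psi}&VH\ar[r]^-{V(\epsilon\otimes1)}\ar[d]_{j_i}&V(I\otimes q)\ar[d]^{j_i}\\
&DX_i\otimes X_i\otimes q\ar[r]_-{e\otimes1}&q.
}
\]
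By \eqref{eq:trace}, the composite $p\to q$ is $\tr(\phi_i)$. The top row does not depend on $i$, and the maps on the right satisfy $j_0+j_2=j_1$ by Lemma~\ref{lem:sum}. Therefore $\tr(\phi_0)+\tr(\phi_2)=\tr(\phi_1)$.
\end{proof}

The version for distinguished triangles follows by the same lifting argument as in \cite[\S12]{GPS14a}.

\begin{cor}
Suppose in addition that $\D$ is strong. Let $x\xto{f}y\to z\to\Sigma x$ be a distinguished triangle with $x$ and $y$ dualizable, and let $\phi_x\colon p\otimes x\to x\otimes q$ and $\phi_y\colon p\otimes y\to y\otimes q$ satisfy $\phi_y\circ(1\otimes f)=(f\otimes1)\circ\phi_x$. Then they extend to a morphism of triangles $(\phi_x,\phi_y,\phi_z)$ for which $\tr(\phi_x)+\tr(\phi_z)=\tr(\phi_y)$.
\end{cor}

\begin{proof}
Up to isomorphism, the triangle comes from a cofiber square $X$. Strongness lifts $(\phi_x,\phi_y)$ to a morphism $p\otimes X|_{\two}\to X|_{\two}\otimes q$ in $\D(\two)$. This extends to the associated cofiber sequences, which gives the morphism of triangles, and Theorem~\ref{thm:additivity} applies to its restriction to the first squares.
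\end{proof}

\begin{rmk}
No sign had to be identified in the proof. The sign rule for traces is instead a consequence of it: applied to the cofiber square $x\to0\to\Sigma x$, Theorem~\ref{thm:additivity} gives $\tr(\Sigma f)=-\tr(f)$ for every endomorphism $f$ of a dualizable object $x$.
\end{rmk}

\begin{thebibliography}{CCRY22}

\bibitem[CCRY22]{CCRY22}
S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.

\bibitem[Fer05]{Fer05}
D.~Ferrand, \emph{On the non additivity of the trace in derived categories}, arXiv:math/0506589.

\bibitem[Gal14]{Gal14}
M.~Gallauer Alves de Souza, \emph{Traces in monoidal derivators, and homotopy colimits}, Adv. Math. \textbf{261} (2014), 26--84.

\bibitem[GPS14a]{GPS14a}
M.~Groth, K.~Ponto and M.~Shulman, \emph{The additivity of traces in monoidal derivators}, J. K-Theory \textbf{14} (2014), 422--494; arXiv:1212.3277.

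\bibitem[GPS14b]{GPS14b}
M.~Groth, K.~Ponto and M.~Shulman, \emph{Mayer--Vietoris sequences in stable derivators}, Homology Homotopy Appl. \textbf{16} (2014), 265--294; arXiv:1306.2072.

\bibitem[GR19]{GR19}
M.~Groth and M.~Rahn, \emph{Higher symmetries in abstract stable homotopy theories}, arXiv:1904.00580.

\bibitem[Gro13]{Gro13}
M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. \textbf{13} (2013), 313--374.

\bibitem[HSS17]{HSS17}
M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. \textbf{309} (2017), 97--154.

\bibitem[Ill71]{Ill71}
L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[May01]{May01}
J.~P.~May, \emph{The additivity of traces in triangulated categories}, Adv. Math. \textbf{163} (2001), 34--73.

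\bibitem[PS16]{PS16}
K.~Ponto and M.~Shulman, \emph{The linearity of traces in monoidal categories and bicategories}, Theory Appl. Categ. \textbf{31} (2016), 594--689.

\bibitem[Ram21]{Ram21}
M.~Ramzi, \emph{The additivity of traces in stable $\infty$-categories}, arXiv:2109.01512.

\end{thebibliography}

\end{document}
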